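\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Generalized Sidon sets in intervals]{Generalized Sidon sets in intervals:\\ a uniform error term with exponent $2/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo, Ruzsa and Vinuesa showed that the largest subset of $\{1,\dots,n\}$ whose representation function is at most $g$ has about $\sigma\sqrt{gn}$ elements, if first $n$ and then $g$ tends to infinity. We prove this formula with relative error $O(g^{-2/5}(\log g)^{7/5}+g/n)$, uniformly in $g$ and $n$.
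\end{abstract}

\maketitle

\section{Introduction}

Sidon's problem asks how many integers can be chosen from an interval if no number is to be a sum of two of them in too many ways. We count ordered pairs, following the terminology of \cite{CRV}.

\begin{Def}
The \emph{representation function} of $A\subset\Z$ is
\[ r_A(x)=\sharp\{(a,a')\in A^2: a+a'=x\}. \]
We call $A$ a \emph{$g$-Sidon set} if $r_A\le g$ everywhere. The largest size of a $g$-Sidon subset of $\{1,\dots,n\}$ is denoted by $\beta_g(n)$, and
\[ \underline\beta_g=\liminf_{n\to\infty}\frac{\beta_g(n)}{\sqrt n},\qquad
\overline\beta_g=\limsup_{n\to\infty}\frac{\beta_g(n)}{\sqrt n}. \]
\end{Def}

\subsection{Earlier work: the constant $\sigma$}
For $g=2,3$ one has $\beta_g(n)\sim\sqrt n$, by the work of Singer \cite{Si}, Erd\H os and Tur\'an \cite{ET} and Ruzsa \cite{Ru2}. No asymptotic formula is known for a larger fixed $g$.

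For large $g$ the answer involves a constant studied by Schinzel and Schmidt \cite{SS}:
\[ \sigma=\sup\Big\{\int f:\ f\ge0,\ f=0\text{ outside }[0,1],\ f*f\le1\Big\}. \]
Its value is unknown. Among the numerical estimates are the following.

\smallskip
\begin{center}\begin{tabular}{ll}
$1.1509\ldots\le\sigma\le1.2525\ldots$ & (Matolcsi and Vinuesa \cite{MV})\\
$\sigma\le1.25$ & (Cloninger and Steinerberger \cite{CS})\\
$\sigma\ge1.153$ & (Georgiev et al.\ \cite{GGTW})
\end{tabular}\end{center}
\smallskip

The inequality $\beta_g(n)\le\sigma\sqrt{gn}$ holds for all $g$ and $n$, see \cite{SS,CV}. The main theorem of Cilleruelo, Ruzsa and Vinuesa \cite{CRV} is that
\begin{equation}\label{crv}
\lim_{g\to\infty}\frac{\underline\beta_g}{\sqrt g}=\lim_{g\to\infty}\frac{\overline\beta_g}{\sqrt g}=\sigma .
\end{equation}
No rate of convergence is given there, and the proof requires $n$ to be large in terms of $g$. We obtain a rate which is valid for all $g$ and $n$.

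\begin{Th}\label{main}
There is an absolute constant $C$ such that, for all integers $n\ge g\ge2$,
\[ 1-C\left(\frac{(\log g)^{7/5}}{g^{2/5}}+\frac gn\right)\le\frac{\beta_g(n)}{\sigma\sqrt{gn}}\le1 . \]
\end{Th}

\begin{Cor}
Both $\underline\beta_g$ and $\overline\beta_g$ are equal to
\[ \sigma\sqrt g+O\big(g^{1/10}(\log g)^{7/5}\big). \]
\end{Cor}

Some term depending on $g/n$ is necessary, since $\beta_n(n)=n$ and $\sigma>1$. We do not claim that the exponent $2/5$ is optimal. The natural goal is $1/2$, which random sets attain, up to a logarithm, when $n$ is at most a fixed power of $g$. We have not been able to reach it for all $n$.

\subsection{Parabolas, signs and carries}
The proof of \eqref{crv} starts from a union of parabolas in $\Z_p^2$, whose representation functions compensate each other because of quadratic characters; this device goes back to Ruzsa \cite{Ru1}. The union is moved to a cyclic group, and copies of it are placed along a random set, of the kind used in \cite{MO,CV}, which imitates a nearly extremal $f$. To reach a relative error $1/\ell$, the modular set needs about $\ell^5$ representations and the random set about $\ell^2$, and these numbers get multiplied.

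We use the same parabolas, but place each copy of each parabola separately and at random. Ignoring logarithms, an integer is then represented by about $\ell^2$ pairs of copies, each contributing about $\sqrt\ell$ representations. The passage from $\Z_p^2$ to $\Z$ creates carries, and hence an error for every pair. We make each such error logarithmic, and we make the errors cancel.

The difficulty is that they must cancel at every integer, although $p$ may be arbitrarily large compared with $\ell$. The logarithm of the number of cases to be checked turns out to be governed by the number of \emph{different} parabolas. With random quadratic characters one needs about $\ell^2$ different parabolas, which leaves nothing of the cancellation. The key step is a system of weights and signs for which $O(\ell\log\ell)$ are enough.

These weights are constructed in Section 2. In Section 3 we combine them with a nearly extremal function. Section 4 contains two lattice point estimates, Section 5 the construction in the integers, and Section 6 the choice of parameters.

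\subsection{Notation and tools}
All implied constants are absolute. We write $|f|_1=\sum|f(x)|$, and $\chi_p$ is the Legendre symbol modulo $p$. Throughout, $\ell$ is a sufficiently large prime with $\ell\equiv5\pmod 8$. We fix the prime $\ell_0=5003$ and put
\[ L=\log\ell,\qquad Q=5\ell_0\ell,\qquad k=2\lceil QL\rceil,\qquad M=\ell^8 . \]
Thus $k\ll\ell L$. We use three standard inequalities, see \cite{IK,BLM}.
\begin{itemize}
\item (Weil) If $F\in\Z_p[t]$ is monic of degree $d$ and is not a square, then $|\sum_t\chi_p(F(t))|\le d\sqrt p$.
\item (Bernstein) A sum of independent indicators, whose mean is at most $\mu$, exceeds $\mu+\sqrt{2\mu H}+H$ with probability at most $e^{-H}$.
\item (Hoeffding) A sum of at most $N$ independent variables with values in $[-B,B]$ exceeds its mean by more than $B\sqrt{2NH}$ with probability at most $e^{-H}$.
\end{itemize}

\section{Construction of a signed weight}

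For a summable real function $b$ on $\Z$ or on $\Z_Q$ define
\[ \cM(b)=\max_x\sum_{s\equiv x\ (\mathrm{mod}\ \ell)}\Big((|b|*|b|)(s)+|(b*b)(s)|\Big). \]
The first summand alone gives $\cM(b)\ge|b|_1^2/\ell$. We show that the second one need cost almost nothing.

\begin{Th}\label{weight}
There is a real function $w$ on $\Z$, supported in $[0,k]$, such that $\cM(w)\le1$ and $|w|_1\ge(1-O(1/\ell))\sqrt\ell$.
\end{Th}

We begin with the periodic case. The convolution $b*b$ will be large on only one residue class modulo $\ell$, and $|b|*|b|$ will have a dip on that same class.

\begin{Lemma}\label{periodic}
There is a real function $b$ on $\Z_Q$ with $|b|_1=\ell-1$ and $\cM(b)\le\ell+1$.
\end{Lemma}

\begin{proof}
Identify $\Z_Q$ with $\Z_\ell\times\Z_5\times\Z_{\ell_0}$. On $\Z_\ell$ let $D(0)=\ell-1$ and $D(x)=-1$ for $x\ne0$. Every nonprincipal Dirichlet character $\rho$ modulo $\ell$ satisfies $\rho*\bar\rho=\rho(-1)D$.

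Let $\psi$ be a character of order $4$ and $\chi=\psi^2$. Since $\ell\equiv5\pmod8$, we have $\psi(-1)=-1$ and $\chi(-1)=1$. Also $\psi*\psi=J\chi$, where $J=(\psi*\psi)(1)$. Choose $\omega$ with $|\omega|=1$ and $\operatorname{Re}(\omega^2J)=0$, and let $\phi_1,\phi_2$ be the real and imaginary parts of $\omega\psi$. Then
\begin{align*}
\phi_1*\phi_1-\phi_2*\phi_2&=\operatorname{Re}(\omega^2J)\chi=0,\\
\phi_1*\phi_1+\phi_2*\phi_2&=\psi*\bar\psi=-D.
\end{align*}
Hence
\begin{equation}\label{three}
\chi*\chi=D,\qquad \phi_1*\phi_1=\phi_2*\phi_2=-D/2 .
\end{equation}
Let $\omega_1,\omega_2$ be the real and imaginary parts of $\omega^2$. From $\chi\psi=\bar\psi$ we get
\begin{equation}\label{twist}
\chi\phi_1=\operatorname{Re}(\bar\omega^2\cdot\omega\psi)=\omega_1\phi_1+\omega_2\phi_2 .
\end{equation}

On $\Z_5$ consider
\[ V_0(y)=\frac{\cos(2\pi y/5)}{1+\sqrt5},\qquad V_1(y)=1,\qquad V_2(y)=\frac{\cos(4\pi y/5)}{1-\sqrt5}. \]
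Their Fourier transforms have disjoint supports, so $V_i*V_j=0$ for $i\ne j$. They are normalized so that
\begin{equation}\label{norm}
\sum_yV_i(y)\operatorname{sgn}V_0(y)=1\qquad(i=0,1,2).
\end{equation}
Moreover $|V_0|>0.09$ and $|V_1|,|V_2|\le1$. With $\kappa=1/25$ put
\[ b_0(x,y)=\chi(x)V_0(y)+\kappa\omega_1\phi_1(x)V_1(y)+\kappa\omega_2\phi_2(x)V_2(y). \]

Write $F(x)=\sum_y|b_0(x,y)|$, so that $F(0)=0$. For $x\ne0$ the first term determines the sign of $b_0(x,y)$, and \eqref{twist} and \eqref{norm} give $F(x)=1+\kappa\phi_1(x)$. As $\phi_1$ has sum zero, $|F|_1=\ell-1$ and
\[ F*F\le(1+\kappa\phi_1)*(1+\kappa\phi_1)=\ell-\kappa^2D/2 . \]
On the other hand, \eqref{three} gives $(b_0*b_0)(x,y)=D(x)V(y)$, where
\[ V=V_0*V_0-\frac{\kappa^2}2\big(\omega_1^2\,V_1*V_1+\omega_2^2\,V_2*V_2\big),\qquad |V|_1\le2 . \]

Finally let $Y=\chi_{\ell_0}/(\ell_0-1)$ and $b(x,y,z)=b_0(x,y)Y(z)$. We have $|Y|_1=1$ and $|Y*Y|_1=2/(\ell_0-1)\le\kappa^2/4$. Thus $|b|_1=\ell-1$, and the sum in the definition of $\cM(b)$ is at most
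\[ \ell-\frac{\kappa^2}2D(x)+\frac{\kappa^2}2|D(x)|\le\ell+1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Let $G_\mu(y)=\mu^{-1/2}e^{-\pi y^2/\mu}$. By Poisson summation,
\begin{equation}\label{theta}
\sum_{j\in\Z}G_\mu(y+j)=1+O(1/\ell)\qquad(y\in\R,\ \mu\ge L/2).
\end{equation}
Regard the function $b$ of Lemma \ref{periodic} as periodic on $\Z$, and put $w_0(u)=b(u)G_L(u/Q)$. Then $|w_0|_1=\ell+O(1)$.

We have the identity $G_L(y)G_L(z-y)=G_{2L}(z)G_{L/2}(y-z/2)$. Applying \eqref{theta} in each residue class modulo $Q$, we obtain
\[ (w_0*w_0)(s)=G_{2L}(s/Q)\Big((b*b)(s)+O\big(\ell^{-1}(|b|*|b|)(s)\big)\Big), \]
and the same formula with $|w_0|,|b|$ in place of $w_0,b$. Summing over $s$ and using \eqref{theta} again gives
\[ \cM(w_0)\le(1+O(1/\ell))\cM(b)\le\ell+O(1). \]

For $|y|>L$ we have $G_L(y)\le e^{-\pi|y|}$, so the terms with $|u|>QL$ contribute $O(\ell^{1-\pi})$ to $|w_0|_1$. Deleting them changes $\cM(w_0)$ by $O(\ell^{2-\pi})$. Translate what remains into $[0,k]$ and divide by a suitable number $\sqrt{\ell+O(1)}$.
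\end{proof}

\section{From the continuous problem to a finite pattern}

The next lemma is a variant of the smoothing argument of Schinzel and Schmidt \cite{SS}; compare \cite[Theorem 6.1]{CRV}.

\begin{Lemma}\label{smooth}
For integers $m>T\ge1$ there is a function $c$ on $\Z$, supported in $[0,m)$, with
\[ 0\le c\le\sqrt{2/T},\qquad c*c\le1,\qquad |c|_1\ge\sigma\sqrt m\Big(1-\frac Tm-\frac1T\Big). \]
\end{Lemma}

\begin{proof}
By rescaling, there is $f\ge0$ supported in $[0,m-T+1]$ with $f*f\le1$ and $\int f\ge\sigma\sqrt{m-T}$. Put $c_0(i)=T^{-1}\int_{i+1-T}^{i+1}f$. This vanishes outside $[0,m)$ and has sum $\int f$. For an interval $I$ we have $(\int_If)^2\le\int_{I+I}f*f\le2|I|$, so $c_0\le\sqrt{2/T}$.

In $T^2(c_0*c_0)(j)$, the product $f(x)f(y)$ is counted once for each integer in the intersection of two intervals of length $T$, whose left endpoints are at distance $d=|x+y-j+T-2|$. There are none if $d>T$, and at most $T-d+1$ otherwise. Since $f*f\le1$, integration over $x+y$ gives $c_0*c_0\le1+2/T$. Take $c=c_0/\sqrt{1+2/T}$.
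\end{proof}

We now pass to functions on $\Z^2$. We call $i$ the \emph{position} and $u$ the \emph{type} of a point $(i,u)$. Later the type will select a parabola, and the position will tell where to put it. For a finitely supported real function $E$ on $\Z^2$ let
\[ \cN(E)=\max_j\sum_s\Big((|E|*|E|)(j,s)+|(E*E)(j,s)|\Big). \]

\begin{Def}
A real function $E$ with support $X\subset\Z^2\cap[0,M)^2$ is \emph{admissible} for the prime $p$ if the following conditions hold.
\begin{enumerate}
\item[(A1)] For each $j$ there are at most $2k/\ell+1\ll L$ values of $s$ with $(j,s)\in X+X$. The positions of two points of $X$ of equal type differ by at least $2$.
\item[(A2)] There is an integer $t$ such that $p\nmid2t+s$ for $0\le s\le2M$, and $\operatorname{sgn}E(i,u)=\chi_p(t+u)$ for all $(i,u)\in X$.
\item[(A3)] Either $p<5^k$, or all types occurring in $X$ lie in $[0,k]$.
\end{enumerate}
\end{Def}

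\begin{Lemma}\label{adm}
For every prime $p\ge\ell^{32}$ there is an admissible $E$ with
\[ |E|\le\ell^{-2},\qquad \cN(E)\le1,\qquad |E|_1\ge(1-O(1/\ell))\sigma\sqrt M . \]
\end{Lemma}

\begin{proof}
Suppose first that $p\ge5^k$. Take $w$ from Theorem \ref{weight}, and take $c$ from Lemma \ref{smooth} with $m=\ell^7-\ell$ and $T=\ell^6$. Put
\[ E(\ell d+u,u)=c(d)w(u)\qquad(d,u\in\Z), \]
and $E=0$ elsewhere. For $s\equiv j\pmod\ell$ we have
\[ (E*E)(j,s)=(c*c)\Big(\frac{j-s}\ell\Big)(w*w)(s), \]
and otherwise the left side vanishes. The same holds with $|E|$ and $|w|$. Hence $\cN(E)\le\cM(w)\le1$. The other two inequalities follow from $|w|\le1$ and $|E|_1=|c|_1|w|_1$. The support lies in $[0,M)^2$ because $k<\ell^2$, and (A1) and (A3) are clear.

Given signs $\varepsilon_0,\dots,\varepsilon_k$, expand $\prod_u(1+\varepsilon_u\chi_p(t+u))$ and apply Weil's bound. The number of residues $t$ with $\chi_p(t+u)=\varepsilon_u$ for all $u\in[0,k]$ is at least
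\[ 2^{-k-1}p-(k+1)(\sqrt p+1)\ge\sqrt p>2M+1 . \]
This proves (A2).

Now suppose that $p<5^k$. Here we do not prescribe the signs. Take $c$ with $m=M$ and $T=\ell^7$, and consider
\[ S_j(t)=\sum_ic(i)c(j-i)\,\chi_p\big((t+i)(t+j-i)\big). \]
In the expansion of $S_j(t)^4$, the polynomial in $t$ is a square only if every unordered pair $\{i,j-i\}$ with $2i\ne j$ occurs an even number of times. There are $O(M^2)$ such terms. By Weil's bound,
\[ \frac1p\sum_{t\bmod p}\sum_jS_j(t)^4\ll M\,T^{-4}\big(M^2+M^4p^{-1/2}\big)\ll\ell^{-4}. \]
Thus $\max_j|S_j(t)|\ll1/\ell$ for at least half of the residues $t$. Choose one of them with $p\nmid2t+s$ for $0\le s\le2M$. Put $E(i,i)=c(i)\chi_p(t+i)$, and $E=0$ off the diagonal. Then $E$ is admissible and $\cN(E)\le1+O(1/\ell)$. Dividing by a suitable number $1+O(1/\ell)$ completes the proof.
\end{proof}

From now on $K$ and $R$ are real numbers with
\begin{equation}\label{KR}
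1\le\frac K{\ell^2L^2}\le100,\qquad 1\le\frac R{\ell^{1/2}L^{3/2}}\le4 .
\end{equation}
All estimates are uniform in these ranges.

A \emph{pattern} is an admissible function $P$ with values in $\{0,1,-1\}$; its \emph{points} are the elements of its support. Let $N^\pm(j,s)$ count the ordered pairs of points $(a,a')$ with $a+a'=(j,s)$ and $P(a)P(a')=\pm1$. Then
\begin{equation}\label{max}
\cN(P)=\max_j\sum_s2\max\{N^+(j,s),N^-(j,s)\}.
\end{equation}

\begin{Lemma}\label{pattern}
For every prime $p\ge\ell^{32}$ there is a pattern $P$ with
\[ \cN(P)\le(1+O(1/\ell))K,\qquad |P|_1\ge(1-O(1/\ell))\sigma\sqrt{KM}. \]
\end{Lemma}

\begin{proof}
Take $E$ from Lemma \ref{adm}. Independently for each $a$, let $P(a)=\operatorname{sgn}E(a)$ with probability $\sqrt K|E(a)|\le1$, and $P(a)=0$ otherwise. This preserves admissibility. By Chebyshev's inequality, the bound for $|P|_1$ holds with probability $1-o(1)$.

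Put $\mu^\pm=\frac K2(|E|*|E|\pm E*E)$. Different unordered pairs with a given sum are disjoint. So, apart from at most one pair $(a,a)$, the number $N^\pm(j,s)$ is twice a sum of independent indicators whose mean is at most $\mu^\pm(j,s)/2$. There are $O(ML)$ relevant pairs $(j,s)$. By Bernstein's inequality, with probability $1-o(1)$ all of them satisfy
\[ N^\pm\le\mu^\pm+O\big(\sqrt{\mu^\pm L}+L\big). \]
For each $j$ we have $\sum_s2\max\{\mu^+,\mu^-\}\le K$. Now \eqref{max}, (A1) and the Cauchy--Schwarz inequality give $\cN(P)\le K+O(L\sqrt K+L^2)$, and the error is $O(K/\ell)$.
\end{proof}

\section{Two lattice point estimates}

Let $\theta=(1+\sqrt5)/2$ and $p\ge\ell^{32}$. For $z=(x,y)\in\Z^2$ write
\[ z^*=\Big(\frac x{Rp^2},\ y-\theta x\Big). \]
This map sends each residue class modulo $p\Z^2$ onto a translate of the lattice
\[ \Lambda=\Big\{\Big(\frac x{Rp},\ p(y-\theta x)\Big):x,y\in\Z\Big\}, \]
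which has covolume $1/R$. The following estimates are classical in discrepancy theory and in numerical integration, compare \cite{KN,Fr}. We include proofs because the errors must not depend on $p$.

\begin{Lemma}\label{sharp}
Let $\gamma\in\R^2$, and let $S$ be an axis-parallel rectangle with sides at most $2$ and area $|S|$. Then
\[ \sharp\big(S\cap(\gamma+\Lambda)\big)=R|S|+O(L). \]
\end{Lemma}

\begin{proof}
We must count the integers $x$ of an interval $I$ for which $\theta x$ lies in an arc $J$ of $\R/\Z$, where $|J|\le2/p$ and $|I||J|=R|S|$. We may assume $|J|>0$.

Let $q<q'$ be consecutive Fibonacci numbers. They are coprime, and $|\theta-q'/q|<q^{-2}$. So for $q$ consecutive integers $x$, the points $\theta x$ become equally spaced on the circle after each is moved by at most $1/q$. Hence $q|J|+O(1)$ of them lie in $J$.

Split $I\cap\Z$ into runs whose lengths are distinct Fibonacci numbers. There are $O(\log R)$ runs longer than $1/|J|$, and each causes an error $O(1)$. The other runs, placed next to each other, fit inside one run of Fibonacci length $O(1/|J|)$. They contribute $O(1)$ to both the count and the main term.
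\end{proof}

\begin{Lemma}\label{soft}
Let $f_1,f_2$ be continuous and compactly supported functions on $\R$ with $|\widehat f_i(\nu)|\ll\max(1,|\nu|)^{-2}$. For every $\gamma\in\R^2$,
\[ \sum_{(z_1,z_2)\in\gamma+\Lambda}f_1(z_1)f_2(z_2)=R\int f_1\int f_2+O(L/R). \]
\end{Lemma}

\begin{proof}
The dual lattice consists of the vectors $\nu=(Rp(x+\theta y),\,y/p)$ with $x,y\in\Z$. Write $\langle\nu\rangle=\max(1,|\nu_1|)\max(1,|\nu_2|)$. Since $|y||x+\theta y|\ge1/3$ for $y\ne0$, every nonzero dual vector has $\langle\nu\rangle\ge R/3$.

For integers $i,j\ge0$ consider the rectangle $|\nu_1|\le2^i$, $|\nu_2|\le2^j$. If $2^{i+j}<R/3$, it contains no nonzero dual vector. Otherwise it is covered by $O(2^{i+j}/R)$ axis-parallel rectangles of area $R/4$ with sides at least $1$, and each of these contains at most one dual vector. By Poisson summation, the error in the lemma is therefore
\[ \ll R\sum_{\nu\ne0}\langle\nu\rangle^{-2}\ll\sum_{2^{i+j}\ge R/3}2^{-i-j}\ll\frac{\log R}R.\qedhere \]
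\end{proof}

We shall apply this when each $f_i$ is a trapezoid function, or a product of two, with bounded slopes and support of bounded length. Then $f_i'$ has bounded total variation, which gives the required decay.

\section{From parabolas to integers}

\begin{Th}\label{lift}
Let $p\ge\ell^{32}$ be prime and let $K,R$ satisfy \eqref{KR}. There is a set of integers $A\subset[0,(M+1)Rp^2)$ with
\[ r_A\le(1+O(1/\ell))KR,\qquad |A|\ge(1-O(1/\ell))\sigma\sqrt{KM}\,Rp . \]
\end{Th}

\begin{proof}
Fix $P$ as in Lemma \ref{pattern}, and $t$ as in (A2). We have $\ell^4\le|P|_1\le\ell^6$, the upper bound because $|P|_1^2\le2M\cN(P)$. To a type $u$ attach the parabola
\[ C_u=\{(x,y)\in\Z_p^2:(t+u)y=x^2\}, \]
which has $p$ points.

For $\zeta=(\zeta_1,\zeta_2)\in\Z^2$ let $\Xi_{u,v}(\zeta)=C_u\cap(\zeta-C_v)\subset\Z_p^2$. As in \cite[Lemma 3.2]{CRV}, its points correspond to the roots of a quadratic equation with leading coefficient $2t+u+v\not\equiv0$ and discriminant $4(t+u)(t+v)((2t+u+v)\zeta_2-\zeta_1^2)$. Thus
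\begin{equation}\label{roots}
|\Xi_{u,v}(\zeta)|=1+\chi_p(t+u)\chi_p(t+v)\,\chi_p\big((2t+u+v)\zeta_2-\zeta_1^2\big).
\end{equation}

For the points $a=(i,u)$ of $P$ choose independent uniform random vectors $\tau_a\in[0,1)^2$, and put
\begin{align*}
W_a&=(i,0)+\tau_a+[0,1)^2,\\
Z_a&=\{z\in\Z^2: z^*\in W_a,\ z\bmod p\in C_u\}.
\end{align*}
Let $A_a$ be the set of first coordinates of $Z_a$, and $A=\bigcup_aA_a$. Then $A\subset[0,(M+1)Rp^2)$. We show that both inequalities hold with positive probability.

\medskip\noindent\emph{The number of elements.}
As $W_a$ is half-open and of height $1$, we have $|A_a|=|Z_a|$. Applying Lemmas \ref{sharp} and \ref{soft} to each point of $C_u$, we find
\[ |A_a|=Rp+O(pL),\qquad \E|A_a|=Rp+O(pL/R). \]
These variables are independent. By Chebyshev's inequality and \eqref{KR}, with probability $1-o(1)$,
\[ \sum_a|A_a|\ge(1-O(1/\ell))|P|_1Rp . \]

If $a\ne a'$ have the same type, then $A_a$ and $A_{a'}$ are disjoint by (A1). Suppose that their types $u,v$ differ, and that $(x,y)\in Z_a$ and $(x,y')\in Z_{a'}$. Then $|y-y'|\le1$ and
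\[ x^2\big((t+u)^{-1}-(t+v)^{-1}\big)\equiv y-y'\pmod p . \]
This leaves at most five points of $C_u$, so $|A_a\cap A_{a'}|\ll R$ by Lemma \ref{sharp}. All the overlaps together cost $O(|P|_1^2R)=O(|P|_1Rp/\ell)$. The bound for $|A|$ follows.

\medskip\noindent\emph{Reduction to a grid.}
A representation of an integer $x$ in $A+A$ comes from points $z\in Z_a$ and $z'\in Z_{a'}$ whose sum $\zeta$ satisfies
\begin{equation}\label{zeta}
\zeta_1=x,\qquad \zeta^*\in[0,2M+2)\times[0,4).
\end{equation}
Given $x$, there are at most four such $\zeta$. Writing $a+a'=(j,s)$, there are also at most four values of $j$, since $0\le x/(Rp^2)-j<4$.

Let $\delta=R^{-2}$, and obtain $\alpha(\zeta)$ from $\zeta^*$ by rounding both coordinates down to multiples of $\delta$. By Lemma \ref{sharp}, every $\xi\in\Z_p^2$ has a representative $z$ with $z^*\in[0,1)^2$. Fix one, and obtain $\gamma(\xi)$ from $z^*$ in the same way. The maps $\alpha$ and $\gamma$ are not random, and they take only $\ell^{O(1)}$ values, however large $p$ is.

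Let $W_a^+$ be the square $W_a$ enlarged by $2\delta$ on every side. Define
\begin{align*}
S_{a,a'}(\alpha)&=W_a^+\cap(\alpha-W_{a'}^+),\\
\Delta_{a,a'}(\alpha,\gamma)&=\sharp\big(S_{a,a'}(\alpha)\cap(\gamma+\Lambda)\big)-R|S_{a,a'}(\alpha)| .
\end{align*}
Suppose that $a,a'$ have types $u,v$, and that $z\in Z_a$, $\zeta-z\in Z_{a'}$. The class $\xi$ of $z$ belongs to $\Xi_{u,v}(\zeta)$. A translation depending only on $\xi$, of at most $\delta$ in each coordinate, moves $z^*$ to a point of $\gamma(\xi)+\Lambda$, and this point lies in $S_{a,a'}(\alpha(\zeta))$. Hence the number of such $z$ is at most
\begin{equation}\label{split}
R\,|\Xi_{u,v}(\zeta)|\,|S_{a,a'}(\alpha(\zeta))|+\sum_{\xi\in\Xi_{u,v}(\zeta)}\Delta_{a,a'}(\alpha(\zeta),\gamma(\xi)).
\end{equation}

Let $\Psi$ be the fourfold convolution of the indicator of $[0,1)^2$. It is a nonnegative Lipschitz function whose translates by $\Z^2$ add up to $1$. For $a\ne a'$ with $a+a'=(j,s)$ we have
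\begin{gather}
\E|S_{a,a'}(\alpha(\zeta))|=\Psi(\zeta^*-(j,0))+O(\delta),\label{meanS}\\
|\Delta_{a,a'}(\alpha,\gamma)|\ll L,\qquad |\E\Delta_{a,a'}(\alpha,\gamma)|\ll L/R.\label{meanD}
\end{gather}
Indeed, without the rounding and the enlargement, \eqref{meanS} would be an exact identity. The first part of \eqref{meanD} is Lemma \ref{sharp}. For the second part, the probability that $(z_1,z_2)\in S_{a,a'}(\alpha)$ has the form $f_1(z_1)f_2(z_2)$, where each $f_i$ is a product of two trapezoids. Its integral is $\E|S_{a,a'}(\alpha)|$, so Lemma \ref{soft} applies.

\medskip\noindent\emph{Cancellation of the errors.}
Fix $(j,s)$ with $N=N^+(j,s)+N^-(j,s)>0$. Let $\Pi$ be the set of ordered pairs of distinct points of $P$ with sum $(j,s)$. Divide it into $\Pi^+$ and $\Pi^-$ according to the sign of $P(a)P(a')$. After $(a,a')$ is grouped with $(a',a)$, the terms in each of the sums below are independent.

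The areas depend on $\zeta$ only through $\alpha(\zeta)$. Apply Hoeffding's inequality, with $H$ a large constant times $L$, for each choice of $j$, $s$, the sign and $\alpha(\zeta)$. There are $\ell^{O(1)}$ choices. With probability $1-o(1)$ we obtain, for all of them,
\begin{equation}\label{areas}
\sum_{\Pi^\pm}|S_{a,a'}(\alpha(\zeta))|\le N^\pm(j,s)\big(\Psi(\zeta^*-(j,0))+O(\delta)\big)+O(\sqrt{NL}).
\end{equation}

Next consider
\[ U_{j,s}(\zeta)=\sum_{(a,a')\in\Pi}\ \sum_{\xi\in\Xi_{u,s-u}(\zeta)}\Delta_{a,a'}(\alpha(\zeta),\gamma(\xi)), \]
where $u$ is the type of $a$. We claim that, as $j,s,\zeta$ vary, at most $e^{O(\ell L^2)}$ different random variables occur here.

If $p<5^k$, the number of all triples $j,s,\zeta$ is $\ell^{O(1)}p^2=e^{O(\ell L)}$. Otherwise there are at most $k+1$ types, by (A3). The variable $U_{j,s}(\zeta)$ is determined by $j$, $s$, $\alpha(\zeta)$ and, for each type $u$, the list of the at most two grid points $\gamma(\xi)$ with $\xi\in\Xi_{u,s-u}(\zeta)$. These data take $\ell^{O(k)}=e^{O(\ell L^2)}$ values, as claimed.

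Now apply Hoeffding's inequality with $H$ a large constant times $\ell L^2$. By \eqref{meanD}, with probability $1-o(1)$ we have, for all $j,s,\zeta$,
\begin{equation}\label{errors}
U_{j,s}(\zeta)\le O\big(NL/R+L^2\sqrt{\ell N}\big).
\end{equation}

\medskip\noindent\emph{The number of representations.}
Fix the $\tau_a$ so that \eqref{areas}, \eqref{errors} and the bound for $|A|$ all hold. For given $\zeta,j,s$, formula \eqref{roots} and (A2) say that
\[ |\Xi_{u,v}(\zeta)|=1+\rho P(a)P(a'), \]
where $\rho\in\{0,1,-1\}$ is the same for all pairs with $a+a'=(j,s)$. Observe that
\[ (1+\rho)N^++(1-\rho)N^-\le2\max\{N^+,N^-\}. \]
There is at most one pair $(a,a)$, and it contributes $O(R)$. So the sum of \eqref{split} over all pairs with $a+a'=(j,s)$ is at most
\begin{multline*}
2R\max\{N^+,N^-\}\,\Psi(\zeta^*-(j,0))\\
+O\big(R\sqrt{NL}+NL/R+L^2\sqrt{\ell N}\big).
\end{multline*}

We sum over $s$ by \eqref{max}, noting that $\sum_sN\ll K$ and, by (A1), $\sum_s\sqrt N\ll\sqrt{KL}$. Then we sum over the at most sixteen pairs $(\zeta,j)$ belonging to $x$. The corresponding points $\zeta^*-(j,0)$ are distinct and congruent modulo $\Z^2$, so the values of $\Psi$ add up to at most $1$. Therefore
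\[ r_A(x)\le R\,\cN(P)+O\big(RL\sqrt K+KL/R+L^{5/2}\sqrt{\ell K}\big). \]
By \eqref{KR}, each of the three error terms is $O(KR/\ell)$.
\end{proof}

\section{Proof of the main theorem}

For completeness we recall the upper bound. Given a $g$-Sidon set $A\subset\{1,\dots,n\}$, let $f=\sqrt{n/g}$ on the intervals $[(a-1)/n,a/n)$ with $a\in A$, and $f=0$ elsewhere. Then $f*f$ interpolates linearly between the numbers $r_A(x)/g\le1$. Hence $|A|/\sqrt{gn}=\int f\le\sigma$.

For the lower bound we may assume, by enlarging $C$, that $g$ is large and $n\ge8g$. The prime number theorem for arithmetic progressions gives a prime $\ell\equiv5\pmod8$ with
\[ g/100\le\ell^{5/2}L^{7/2}\le g/10 . \]
In particular $1/\ell\ll g^{-2/5}(\log g)^{7/5}$.

\medskip\noindent\emph{Long intervals.}
Suppose that $n\ge\ell^{80}$. By Bertrand's postulate there is a prime $p$ for which
\[ R=\frac n{(M+1)p^2} \]
satisfies \eqref{KR}, and then $p\ge\ell^{32}$. Put $K=(1-C_1/\ell)g/R$, where $C_1$ is the implied constant in the bound for $r_A$ in Theorem \ref{lift}. As $\ell$ is large, $K$ also satisfies \eqref{KR}. That theorem gives a $g$-Sidon set $A\subset[0,n)$ with
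\[ |A|\ge(1-O(1/\ell))\,\sigma\sqrt{KR}\,\sqrt{MRp^2}\ge(1-O(1/\ell))\,\sigma\sqrt{gn}. \]

\medskip\noindent\emph{Short intervals.}
If $n<\ell^{80}$, then $\log n\ll\log g$, and a random set suffices. Take $c$ from Lemma \ref{smooth} with $m=n$ and $T=2g$, and put $g'=g-C_2\sqrt{g\log g}$ with a large constant $C_2$. Include each $i\in[0,n)$ in $A$ independently with probability $\sqrt{g'}\,c(i)\le1$.

Apart from at most one diagonal pair, $r_A(x)$ is twice a sum of independent indicators whose mean is at most $g'/2$. By Bernstein's inequality, $A$ is a $g$-Sidon set with probability greater than $3/4$. The mean of $|A|$ is $\mu=\sqrt{g'}\,|c|_1\gg g$, and $|A|\ge\mu-2\sqrt\mu$ with probability at least $3/4$. Thus
\[ \beta_g(n)\ge\sigma\sqrt{gn}\left(1-O\Big(\sqrt{\frac{\log g}g}+\frac gn\Big)\right). \]
The two cases together prove Theorem \ref{main}. \qed

\end{document}
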